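\documentclass[twocolumn,pre]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{Discrete Ising spin glasses in dimension two; proofs of order and of non-universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of square lattice Ising spin glasses (ISGs) have led to two opposing claims: that discrete interaction distributions have a non-zero exponent $\eta$, and that they share the critical behavior of continuous distributions. We prove that neither claim holds for all discrete distributions. First, we round a continuous interaction to a random number of binary digits. The resulting distribution is purely discrete and can have an extensive ground state entropy. If the rounding is fine enough, the spin glass correlation function nevertheless obeys $G(r)\ge 1-\varepsilon-CTr$ at all sizes and temperatures, so $\eta=0$. A corresponding bound holds at every bond density above the percolation threshold. Second, every symmetric distribution with an atom, including the bimodal one, has a range of percolating bond densities in which $G$ decays exponentially, uniformly down to $T=0$. Discrete ISGs with the same bond density and arbitrarily close interactions can thus lie in different universality classes. The value of $\eta$ for the undiluted bimodal model is not determined here.
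\end{abstract}

\maketitle

\section{Introduction}

In the square lattice Edwards-Anderson Ising spin glass (ISG) with a continuous interaction distribution, a finite sample has a single pair of ground states, and the anomalous dimension at $T=0$ is $\eta=0$. With a discrete distribution the ground state is degenerate. The effect of this degeneracy at long distances has been disputed for decades.

From simulations of four discrete models, Lundow and Campbell \cite{LC17} estimated values of $\eta$ between $0.10$ and $0.20$. They concluded that discrete distributions have $\eta>0$ and do not form a single universality class (see also Refs.~\cite{LC16,LC17b}). J\"org {\it et al.}~\cite{Jorg} and Fernandez {\it et al.}~\cite{Fernandez} argued instead for one class, with $\eta=0$ and a correlation length diverging roughly as $T^{-3.5}$. Thomas, Huse and Middleton \cite{THM} gave a droplet argument and numerical evidence for long range order in the bimodal model at $T=0$. Amoruso {\it et al.}~\cite{Amoruso} found that domain wall energies scale differently according to whether the excitation energies are multiples of a common quantum.

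These conclusions rest on numerical extrapolation or scaling hypotheses. Rigorous zero temperature results exist for Gaussian interactions \cite{Chatterjee}. Low temperature order has been proved on hierarchical lattices \cite{PeiMK}, and low temperature disorder for a biased model on a decorated lattice \cite{PeiRe}. We know of no earlier proof of the value of $\eta$ for a symmetric discrete distribution on the square lattice.

After defining the models and recalling the continuous case, we prove that $\eta=0$ for a family of discrete distributions with infinitely many atoms. The difficulty is that a positive density of bonds fluctuate even at $T=0$, so they might line up into long zero energy domain walls. We show that a long wall cannot avoid the rare bonds whose values have many digits, and that such bonds almost never fluctuate.

We then turn to diluted models. Bray and Feng \cite{BrayFeng} argued that exact cancellations move the ordering threshold of the diluted bimodal model above the percolation threshold (see also Ref.~\cite{JRT}). We prove this for every symmetric distribution with an atom. Together the two results prove the non-universality inferred in Ref.~\cite{LC17}, in a stronger form though for other models, and they disprove the general rule that discreteness implies $\eta>0$.

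\section{Models and results}\label{sec:models}

Spins $S_x=\pm1$ occupy an $L\times L$ torus, $L\ge3$, with graph distance $|x-y|\le L$. For a bond $e=xy$ put $\sigma_e=S_xS_y$. The Hamiltonian is $\mathcal H=-\sum_eJ_e\sigma_e$, with independent identically distributed $J_e$. The correlation function is
\begin{equation}
 G_{L,T}(x,y)=[\langle S_xS_y\rangle^2],
\end{equation}
where $\langle\cdot\rangle$ is the thermal average and $[\cdot]$ the disorder average. At $T=0$ all ground states have equal weight. This is the limit $T\to0$ at fixed $L$, so it suffices to prove our inequalities for $T>0$. A distribution is \emph{discrete} if it is carried by a countable set.

Let $\mathcal R(p,s,h)$ be the class of distributions of $J$ which can be realized together with two \emph{independent} variables $X$ and $D$ as follows.
\begin{itemize}
\item $X$ has a density bounded by $1$. (Any finite bound reduces to this by a change of energy unit.)
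\item $D\in\{-1,0,1,\dots\}$, and $\PP(D\ge j)\ge ps^j$ for all $j\ge0$.
\item $|J-X|\le h2^{-D}$ whenever $D\ge0$.
\end{itemize}
Thus $J$ reproduces $X$ to $D$ binary digits beyond a basic step $h$. When $D=-1$ the interaction is arbitrary; it may for instance be $0$ or $\pm1$.

Let $\tau_{p,L}(x,y)$ be the probability that $x$ and $y$ are connected in bond percolation of density $p$ on the torus. For $p>1/2$ its infimum $\tau_*(p)$ over $L,x,y$ is positive (Appendix~\ref{app:geom}), and $\tau_*(1)=1$.

\begin{theorem}\label{th:order}
Fix $1/2<p\le1$, $1/2<s<1$ and $\varepsilon>0$. There are $h_*>0$ and $C<\infty$ such that every distribution in $\mathcal R(p,s,h)$ with $h\le h_*$ satisfies
\begin{equation}\label{eq:main}
 G_{L,T}(x,y)\ge\tau_{p,L}(x,y)-\varepsilon-CT|x-y|
\end{equation}
for all $L$, all $T\ge0$ and all $x,y$.
\end{theorem}

The main example is the \emph{rounded Gaussian} model. Here $X$ is a standard Gaussian, $\PP(D\ge j)=s^j$, and
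\begin{equation}\label{eq:round}
 J=h2^{-D}\left(\lfloor 2^DX/h\rfloor+\tfrac12\right).
\end{equation}
This distribution is symmetric and discrete, and no interaction is zero. For rational $h$ every interaction is rational.

\begin{theorem}\label{th:dilute}
Let $\mu$ be a symmetric distribution with $\mu(\{0\})=0$, and let $J$ have distribution $(1-p)\delta_0+p\mu$.

(i) If $\mu$ has no atom, then $G_{L,0}=\tau_{p,L}$.

(ii) If $\mu$ has an atom, there are $p_*>1/2$ and $c,C>0$ such that
\begin{equation}
 G_{L,T}(x,y)\le Ce^{-c|x-y|}
\end{equation}
for $1/2\le p\le p_*$, all $L$, all $T\ge0$ and all $x,y$.
\end{theorem}

We use three standard facts about square lattice bond percolation. Increasing events are positively correlated \cite{Grimmett}. At density below $1/2$, the probability of an open path from the origin to distance $n$ decays exponentially in $n$ \cite{Grimmett}. Finally, at density $p>1/2$ there are $\lambda\in(0,1]$ and $c_0,C_0>0$ such that
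\begin{equation}\label{eq:kesten}
 \PP(\mathcal K_n)\le C_0e^{-c_0n},
\end{equation}
where $\mathcal K_n$ is the event that some self-avoiding $n$-step path from the origin has fewer than $\lambda n$ open bonds (Ref.~\cite{Kesten}, Proposition 5.8).

\section{Single bonds and the continuous distribution models}

Until Section~\ref{sec:dilute} the triples $(X_e,D_e,J_e)$ are independent copies of $(X,D,J)$. We may assume $\PP(D\ge j)=ps^j$ exactly. Indeed $D$ can be lowered, using randomness independent of $X$, without violating the bound on $|J-X|$. Put
\begin{equation}
 E_j=\{e:D_e\ge j\},\qquad r_j=h2^{-j}.
\end{equation}
Then $E_0$ is bond percolation of density $p$, and $E_{j+1}$ retains each bond of $E_j$ independently with probability $s$. On $E_j$ we have $|J_e-X_e|\le r_j$.

Given the disorder, take two independent replicas $S,S'$. Let $q_x=S_xS'_x$ and
\begin{equation}
 W=\{e:\sigma_e\ne\sigma'_e\}.
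\end{equation}
We identify each bond with the dual bond crossing it, so $W$ is the set of domain walls between the replicas. The symbols $\PP$ and $\EE$ include both disorder and replicas.

\begin{lemma}\label{le:bond}
$\PP(e\in W\mid e\in E_j)\le T+r_j$.
\end{lemma}

\begin{proof}
We have $\langle\sigma_e\rangle=\tanh((J_e+K_e)/T)$, where $K_e$ depends only on the other interactions. The replicas disagree on $e$ with probability $(1-\langle\sigma_e\rangle^2)/2$. Since $X_e$ is independent of $(D_e,K_e)$ and has density at most $1$, the conditional probability is at most
\[
 \frac12\int_{-\infty}^{\infty}\operatorname{sech}^2\frac{\max(|t|-r_j,0)}{T}\,dt=r_j+T. \qedhere
\]
\end{proof}

In a continuous model with $J=X$ we can take $p=1$ and $h=0$. Summing over a shortest path then gives the elementary bound
\begin{equation}\label{eq:cont}
 G_{L,T}(x,y)=1-2\PP(q_x\ne q_y)\ge1-2T|x-y|.
\end{equation}
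For a rounded model the same argument gives only $1-2(T+h)|x-y|$. This says nothing beyond a distance of order $1/h$, even at $T=0$. The next section removes that restriction.

\section{Domain walls and finely rounded bonds}

We show that a long wall contains a fair share of the bonds of $E_j$. A related principle for first passage geodesics is due to van den Berg and Kesten \cite{BK}. Our argument is different: it counts the bond patterns among which the fine digits can choose.

\begin{lemma}\label{le:count}
Let $A$ be a finite set and $f:\{\pm1\}^A\to[-\infty,\infty)$. Let $X_e$, $e\in A$, be independent with densities at most $1$. Let $\CC$ be the set of patterns $\zeta$ with $f(\zeta)>-\infty$ which maximize $f(\zeta)+Y\cdot\zeta$ for at least one $Y$ satisfying $\max_e|Y_e-X_e|\le r$. Then
\begin{equation}
 \EE|\CC|\le(1+2r)^{|A|}.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:count}. Since $f$ is arbitrary, it can represent all the rest of the sample. For a set $B$ of bonds write
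\begin{equation}
 M_j(B)=|W\cap B\cap E_j|.
\end{equation}

\begin{lemma}\label{le:thin}
For a fixed set $B$ and any $T>0$, $m>0$ and $0<u<1$,
\begin{multline}
 \PP\big(M_j(B)\ge m,\ M_{j+1}(B)<(1-u)sm\big)\\
 \le\exp\left(2r_js^j|B|-u^2sm/4\right).
\end{multline}
\end{lemma}

\begin{proof}
We use the Gumbel representation of a Gibbs sample (see e.g.\ Ref.~\cite{PY}). Attach to each spin configuration an independent variable $g(S)$ with $\PP(g\le t)=\exp(-e^{-t})$. The maximizer of $-\mathcal H(S)+Tg(S)$ has the Gibbs distribution. Generate the two replicas in this way from independent families $g,g'$.

Let $A=B\cap E_j$. Condition on $A$, on the triples of all bonds outside $A$, and on $g,g'$. The $X_e$ with $e\in A$ remain independent with their original law. The events $e\in E_{j+1}$, for $e\in A$, have probability $s$ and are independent of each other and of these $X_e$. Define
\[
 f(\zeta)=\max_{S:\ \sigma|_A=\zeta}\Big(\sum_{e\notin A}J_e\sigma_e+Tg(S)\Big),
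\]
with $\max\emptyset=-\infty$, and define $f'$ likewise from $g'$. Let $\CC,\CC'$ be the corresponding sets of Lemma~\ref{le:count} with $r=r_j$. They are determined by the conditioning and by $X|_A$. As $|J_e-X_e|\le r_j$ on $A$, the actual replicas satisfy $\sigma|_A\in\CC$ and $\sigma'|_A\in\CC'$.

Now condition also on $X|_A$. If a pair in $\CC\times\CC'$ disagrees on $k\ge m$ bonds, the number of those bonds in $E_{j+1}$ is binomial with parameters $k,s$. By the Chernoff bound it is below $(1-u)sm$ with probability at most $e^{-u^2sm/2}$. The event in the lemma therefore has conditional probability at most
\[
 \min\big(1,|\CC||\CC'|e^{-u^2sm/2}\big)\le\frac{|\CC|+|\CC'|}{2}\,e^{-u^2sm/4},
\]
where we used $\min(1,t)\le\sqrt t$. Average over $X|_A$ by Lemma~\ref{le:count}, and then use
\[
 \EE(1+2r_j)^{|A|}=(1+2r_jps^j)^{|B|}\le e^{2r_js^j|B|}. \qedhere
\]
\end{proof}

We now iterate over $j$. From here on, ``within distance'' refers to the maximum norm.

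\begin{lemma}\label{le:wall}
There are positive constants $h_0,\gamma,n_*,C_1$, depending only on $p$ and $s$, with the following property. Let $h\le h_0$ and $n_*\le n\le L/20$, and let $x$ be a site. The probability that $W$ contains a self-avoiding $n$-step dual path starting within distance $41n$ of $x$ is at most
\begin{equation}
 C_1\left(nT+n^{-\gamma}\right).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Coarse graining.} Fix a starting point $z$; there are at most $(83n)^2$ choices. For $R\le n$ a power of two, partition the dual sites near $z$ into $R\times R$ squares, using a grid with origin $z$. Assign each dual bond to the square containing its left or lower end. For an $n$-step path $\Gamma$ from $z$, let $B_R(\Gamma)$ consist of the bonds assigned to the squares that $\Gamma$ visits. This set contains $\Gamma$ and increases with $R$. It lies within distance $3n$ of $z$, hence in a planar part of the torus.

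Record the squares occupied at times $0,R,2R,\dots$ less than $n$. There are $\lceil n/R\rceil\le2n/R$ records, each with at most nine possibilities given the previous one. Every visited square is in the $3\times3$ group around a recorded square. Hence $|B_R(\Gamma)|\le36nR$, and the number of possible sets $B_R(\Gamma)$ is at most
\begin{equation}\label{eq:entropy}
 (9\cdot2^9)^{2n/R}\le e^{18n/R}.
\end{equation}

\emph{Choice of scales.} With $\lambda$ from Eq.~(\ref{eq:kesten}), set
\begin{gather*}
 u_j=(j+2)^{-2},\qquad \kappa_j=\frac{\lambda s^{j+1}}{8(j+2)^4},\\
 m_0=\lambda n,\qquad m_{j+1}=(1-u_j)sm_j.
\end{gather*}
Since $\prod_{j\ge0}(1-u_j)=1/2$, we have $m_j\ge\lambda ns^j/2$ and $u_j^2sm_j/4\ge\kappa_jn$. Let $R_j$ be the power of two in $[72/\kappa_j,144/\kappa_j)$. It is non-decreasing in $j$. Define
\begin{equation}\label{eq:h0}
 h_0=\inf_{j\ge0}\frac{\kappa_j^2(2/s)^j}{4\cdot72\cdot144}.
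\end{equation}
The numerator is a constant times $(2s)^j/(j+2)^8$, so $h_0>0$ because $s>1/2$. For $h\le h_0$,
\begin{equation}\label{eq:scales}
 18/R_j\le\kappa_j/4,\qquad 72r_js^jR_j\le\kappa_j/4.
\end{equation}

Choose $\gamma>0$ with $(1+\gamma)\log_2(1/s)<1$, and put $k=\lceil(1+\gamma)\log_2n\rceil$. For some $b>0$ and all large $n$ we have $\kappa_kn\ge n^b$ and $R_k\le n$.

\emph{Exceptional events.} Discard the event that some self-avoiding $n$-step dual path from an allowed $z$ has fewer than $\lambda n$ bonds in $E_0$. For each $z$, each $j<k$ and each possible set $B=B_{R_j}(\Gamma)$, discard also the event of Lemma~\ref{le:thin} with $m=m_j$ and $u=u_j$. By Eqs.~(\ref{eq:entropy}) and (\ref{eq:scales}), for given $z$ and $j$ these events have total probability at most
\[
 \exp\left(\frac{18n}{R_j}+72r_js^jnR_j-\kappa_jn\right)\le e^{-\kappa_jn/2}.
\]
Altogether we discard probability at most
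\[
 (83n)^2\big(C_0e^{-c_0n}+ke^{-n^b/2}\big),
\]
which is less than $n^{-\gamma}$ if $n_*$ is large.

\emph{Iteration.} Suppose that no discarded event occurs and that $W$ contains a path $\Gamma$ as in the statement. Write $B_j=B_{R_j}(\Gamma)$. Then $M_0(B_0)\ge m_0$. If $j<k$ and $M_j(B_j)\ge m_j$, then
\[
 M_{j+1}(B_{j+1})\ge M_{j+1}(B_j)\ge m_{j+1}.
\]
It follows that $M_k(\Lambda)\ge\lambda ns^k/2$, where $\Lambda$ is the fixed set of bonds within distance $44n$ of $x$. On the other hand Lemma~\ref{le:bond} gives
\[
 \EE M_k(\Lambda)\le2(89n)^2s^k\left(T+h_0n^{-1-\gamma}\right).
\]
The factors $s^k$ cancel in Markov's inequality. It bounds the probability of this remaining case by $(4\cdot89^2/\lambda)(nT+h_0n^{-\gamma})$.
\end{proof}

\section{Discrete distribution ISGs with $\eta=0$}\label{sec:order}

To pass from walls to correlations we need a geometric fact, proved in Appendix~\ref{app:geom}.

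\begin{lemma}\label{le:geom}
Let $n_0$ be a power of two. Let $\partial U$ be the set of bonds leaving a set $U$ of sites with $x\in U$ and $y\notin U$. At least one of the following holds.

(a) Every path from $x$ to $y$ uses a bond of $\partial U$ within distance $20n_0$ of $x$ or $y$.

(b) For some power of two $n\le L/20$ with $n_0\le n\le\max(n_0,|x-y|)$, the set $\partial U$ contains a self-avoiding $n$-step dual path starting within distance $41n$ of $x$ or $y$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:order}]
Let $x\ne y$, and write $x\leftrightarrow y$ if they are joined by bonds of $E_0$. In each sample $\langle q_xq_y\rangle=\langle S_xS_y\rangle^2\ge0$. Keeping only the samples with $x\leftrightarrow y$ gives
\begin{equation}\label{eq:split}
 G_{L,T}(x,y)\ge\tau_{p,L}(x,y)-2\PP(x\leftrightarrow y,\ q_x\ne q_y).
\end{equation}
Take $h\le h_0$ and a power of two $n_0\ge n_*$. On the event in Eq.~(\ref{eq:split}), apply Lemma~\ref{le:geom} to $U=\{v:q_v=q_x\}$, whose boundary is $W$.

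In case (a), some bond of $W\cap E_0$ lies within distance $20n_0$ of $x$ or $y$. By Lemma~\ref{le:bond} this has probability at most $4(41n_0)^2(T+h)$. In case (b), sum Lemma~\ref{le:wall} over the two sites and the allowed powers of two. Both resulting series are geometric, so
\begin{multline*}
 \PP(x\leftrightarrow y,\ q_x\ne q_y)\\
 \le C_2\left(n_0^{-\gamma}+n_0^2h+n_0^2T|x-y|\right),
\end{multline*}
where $C_2$ depends only on $p$ and $s$. Choose $n_0$ with $C_2n_0^{-\gamma}\le\varepsilon/4$, and then $h_*\le h_0$ with $C_2n_0^2h_*\le\varepsilon/4$. Equation~(\ref{eq:main}) follows with $C=2C_2n_0^2$.
\end{proof}

If the bonds outside $E_0$ have $J=0$, then also $G_{L,T}\le\tau_{p,L}$. At $T=0$ the theorem then determines $G$ to within $\varepsilon$ at all distances.

We now apply the theorem to the rounded Gaussian model (\ref{eq:round}), with $\varepsilon<1/4$ and $0<h\le h_*$.

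\emph{Ground state entropy.} The usual free spin argument (cf.\ Ref.~\cite{ARS}) applies. For $L\ge5$ consider a $3\times3$ block of sites. With a probability $\rho>0$ independent of $L$, its eight perimeter bonds exceed $4h$, its twelve outgoing bonds have modulus $h/2$, and its four inner bonds are $h/2,h/2,-h/2,-h/2$. If the perimeter spins were not aligned, aligning them would gain more than $16h$ and cost at most $16h$. They are therefore aligned in every ground state, and the central spin has zero field. No two such central spins are adjacent, so the mean entropy per site at $T=0$ is at least $\rho\ln2$.

\emph{Zero temperature observables.} Let $q=L^{-2}\sum_xq_x$. For $TL\le\varepsilon/C$, and in particular at $T=0$, Theorem~\ref{th:order} gives
\begin{equation}
 (1-2\varepsilon)L^2\le\chi=L^2[\langle q^2\rangle]\le L^2.
\end{equation}
Thus $\chi\sim L^{2-\eta}$ holds with $\eta=0$ exactly.

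The Fourier components $\chi(\mathbf k)$ of $G$ are non-negative and sum to $L^2$, so $\chi(\mathbf k_{\min})\le2\varepsilon L^2$. Also $q^4\le q^2$. The Binder ratio $U_4=[\langle q^4\rangle]/[\langle q^2\rangle]^2$ and the second moment length $\xi=(\chi/\chi(\mathbf k_{\min})-1)^{1/2}/(2\sin(\pi/L))$ therefore obey
\begin{equation}
 U_4\le\frac1{1-2\varepsilon},\qquad
 \frac{\xi}{L}\ge\frac1{2\pi}\sqrt{\frac1{2\varepsilon}-2}.
\end{equation}
The zero temperature end-point $(U_4,\xi/L)$ studied in Ref.~\cite{LC17} can thus be brought arbitrarily close to the continuous value $(1,\infty)$, uniformly in $L$.

\emph{Thermodynamic limit.} Equation~(\ref{eq:main}) survives in every limit $L\to\infty$ at fixed $T>0$. It gives $G(r)\ge1-2\varepsilon$ for $r\le\varepsilon/(CT)$, a range of the same order as in Eq.~(\ref{eq:cont}). Hence $\chi$ grows at least as $T^{-2}$. Moreover no bound $G(r)\le Ar^{-\eta}$ with $\eta>0$ and $A$ independent of $T$ can hold. A positive $\eta$ is excluded in both orders of the limits $L\to\infty$ and $T\to0$.

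Finally, replacing $D$ by $\max(D,m)$ in Eq.~(\ref{eq:round}) keeps the distribution in the same class. For large $m$, all but an arbitrarily small fraction $s^{m+1}$ of the interactions are then odd multiples of the single quantum $h2^{-m-1}$.

\section{Diluted discrete distribution ISGs}\label{sec:dilute}

Part (i) of Theorem~\ref{th:dilute} is immediate. Without atoms, each cluster of non-zero bonds almost surely has one pair of ground states, and different clusters flip independently.

For part (ii) we combine the cancellation mechanism of Ref.~\cite{BrayFeng} with the differential inequality method of Aizenman and Grimmett \cite{AG}. Strict comparisons between the critical temperatures of frustrated and ferromagnetic models were proved in Refs.~\cite{Campanino,DeSantis}. Here the comparison must hold uniformly down to $T=0$.

\begin{proof}[Proof of Theorem~\ref{th:dilute}(ii)]
Let $w=\mu(\{J_0,-J_0\})>0$, with $J_0>0$.

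\emph{Cells.} Translate the diamond $\{|z|_1\le5\}$ by the vectors $(5i+5j,5i-5j)$, $i,j\in\mathbb Z$. Each bond of the plane belongs to exactly one of these cells. A cell has $100$ bonds and meets other cells only at its boundary sites.

In coordinates centered on a cell, let $o=(0,0)$, $o'=(1,1)$, $v=(1,0)$ and $v'=(0,1)$. The \emph{core} consists of the eight bonds at $v$ or $v'$. Let $\omega_1$ be the core state with only the four bonds of the plaquette $ovo'v'$ open, and $\omega_0$ the state with all eight closed.

\emph{Cancellation.} Call a bond open if $J\ne0$. Say that a cell cancels if its core is in state $\omega_1$ and the four open interactions have modulus $J_0$ and negative product. This has probability
\[
 a(p)=\tfrac12w^4p^4(1-p)^4.
\]
For $1/4\le p\le3/4$ we have $a(p)\ge a_0=2^{-17}w^4$. In a cancelling cell, the sum over $S_v$ and $S_{v'}$ gives
\[
 4\cosh\frac{J_0(S_o+S_{o'})}{T}\cosh\frac{J_0(S_o-S_{o'})}{T}=4\cosh\frac{2J_0}{T}.
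\]
This is a constant. Deleting the core therefore leaves the distribution of the other spins unchanged, at every $T$.

After the deletions the cells are still independent. The $92$ non-core bonds are independently open with probability $p$, and the core independently has law
\begin{equation}
 \mathrm{Bernoulli}(p)^{\otimes8}+a(\delta_{\omega_0}-\delta_{\omega_1}),
\end{equation}
with $a=a(p)$. We now treat $p\in[1/4,3/4]$ and $a\in[0,a(p)]$ as separate parameters. Let $F(p,a)$ be the probability of an open crossing of the annulus $5\le|z|_1\le10N+5$, which is a union of cells.

\emph{Differential inequalities.} Call a cell pivotal if the crossing exists with all its bonds open but not with all its bonds closed. This depends only on the other cells. Let $\Pi$ be the expected number of pivotal cells. The $p$-derivatives of the probabilities of the states of a cell sum to zero, and their absolute values sum to at most $200$. The state of a non-pivotal cell is irrelevant to the crossing, so
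\begin{equation}\label{eq:dp}
 |\partial_pF|\le200\,\Pi.
\end{equation}

Suppose a cell is pivotal. Take a crossing with the cell fully open, and let $y_1,y_2$ be its first and last sites in the cell. They are boundary sites of the cell, joined outside it to the inner and outer boundaries of the annulus respectively. They are distinct, since otherwise the cell would not be needed.

We join $y_1,y_2$ to $o,o'$, in some order, by two disjoint paths. Two distinct sites with $|z|_1=\ell\ge2$ have distinct neighbors with $|z|_1=\ell-1$. Indeed a site off the axes has two such neighbors, and different axis sites have different ones. So two disjoint paths can descend from $y_1$ and $y_2$, one level at each step. Stop each at its first visit to the square $[-1,2]^2$. The perimeter of this square is a cycle of interior sites of the cell. Along it, the two stopping points can be joined by disjoint arcs to $(-1,0)$ and $(2,1)$, in some order. These two sites are neighbors of $o$ and $o'$.

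The two paths use no core bond and no boundary site other than $y_1,y_2$. Open their bonds and close the other non-core bonds of the cell. This pattern has probability at least $4^{-92}$. With it, the crossing exists for core state $\omega_1$ but not for $\omega_0$. Since replacing $\omega_1$ by $\omega_0$ never creates a crossing,
\begin{equation}\label{eq:da}
 \partial_aF\le-4^{-92}\,\Pi.
\end{equation}

\emph{Comparison.} Put $\delta=4^{-92}a_0/400$ and $p_*=1/2+\delta$, and let $1/2\le p\le p_*$. By Eqs.~(\ref{eq:dp}) and (\ref{eq:da}), $F$ does not increase along the segment from $(1/2-\delta,0)$ to $(p,a_0)$. Hence
\[
 F(p,a(p))\le F(p,a_0)\le F(\tfrac12-\delta,0)\le C'e^{-c'N},
\]
the last step being the decay of subcritical percolation.

For large $|x-y|$, center the annulus at $x$ and take the largest $N$ with $10N+5<|x-y|/2$. The annulus embeds in the torus and separates $x$ from $y$. Delete the cores of its cancelling cells. If no crossing remains, then $x$ and $y$ lie in different clusters and $\langle S_xS_y\rangle=0$. Thus $G_{L,T}(x,y)\le F(p,a(p))$. Short distances are covered by enlarging $C$.
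\end{proof}

We can now compare two discrete models at the same percolating bond density. Let $\mu$ be the bimodal distribution on $\pm1$, and fix $p\in(1/2,p_*]$. By Theorem~\ref{th:dilute}, the susceptibility and the exponential correlation length of this diluted model remain bounded as $T\to0$.

For the second model keep the same $p$. Draw the non-zero interactions from Eq.~(\ref{eq:round}), with $s=3/4$ and $X$ uniform on $\{1\le|X|\le1+\Delta\}$ for any $\Delta>0$. For small enough $h$, Theorem~\ref{th:order} gives, after a change of energy unit,
\begin{equation}
 G_{L,0}(x,y)\ge\tau_*(p)/2\quad\text{for all }L,x,y.
\end{equation}
It also shows that the thermodynamic limit susceptibility diverges at least as $T^{-2}$. Both distributions are symmetric and discrete, and they can be coupled so that no interaction differs by more than $\Delta+h$. One model has $\eta=0$, and the other has no zero temperature transition.

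\section{Conclusions}

A discrete interaction distribution and an extensive ground state entropy do not force a non-zero anomalous dimension. Finely rounded models have long range order at $T=0$. They also have order out to distances of at least a constant times $1/T$ in the thermodynamic limit, as continuous models do.

Discreteness does matter near the percolation threshold. A symmetric distribution of non-zero interactions gives zero temperature order at every percolating bond density if and only if it has no atom. Discrete ISGs on the square lattice therefore lie in at least two universality classes.

The scope of the results is limited in three ways. The discrete distributions in Theorem~\ref{th:order} have accumulating atoms and no energy gap, so the theorem does not decide $\eta$ for the four discrete models simulated in Ref.~\cite{LC17}. The proofs give very small values of $h_*$ and $p_*-1/2$, which we have not optimized. Finally, the exponent $\nu$ is not determined for any of the models.

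\appendix

\section{Counting near-optimal patterns}\label{app:count}

We prove Lemma~\ref{le:count}. The one-coordinate threshold argument is that of the isolation lemma \cite{MVV,BV}; here it is iterated over all coordinates.

If $\zeta$ is a maximizer at an allowed $Y$, it is also a maximizer at $X+r\zeta$, because
\[
 (X+r\zeta-Y)\cdot(\zeta-\zeta')\ge0
\]
for every pattern $\zeta'$. So a pattern with $f(\zeta)>-\infty$ belongs to $\CC$ exactly when it is a maximizer at $X+r\zeta$.

We use induction on $|A|$, the empty case being trivial. Single out a coordinate $e$, and write $\zeta=(t,\phi)$ and $X=(X_e,\hat X)$. Let $\CC_+,\CC_-,\CC_*$ be the sets defined as in the lemma from $\hat X$ and the functions
\[
 f_\pm(\phi)=f(\pm1,\phi),\quad
 f_*(\phi)=\max_{t=\pm1}\big(f(t,\phi)+tX_e\big).
\]
Each has expected size at most $(1+2r)^{|A|-1}$. For $\CC_*$ this follows by first conditioning on $X_e$.

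Fix $\hat X$ and a pattern $\zeta$ with $f(\zeta)>-\infty$. Let $I_\zeta$ be the set of real $y$ for which $\zeta$ is a maximizer at $(y,\hat X+r\phi)$. It is empty, the whole line, or a half-line unbounded in the direction $t$. We have $\zeta\in\CC$ exactly when $X_e+rt\in I_\zeta$. The density bound gives
\[
 \PP(\zeta\in\CC\mid\hat X)\le\PP(X_e\in I_\zeta\mid\hat X)+r\,\mathbf 1\{I_\zeta\ne\emptyset\}.
\]
If $I_\zeta\ne\emptyset$, then $\phi\in\CC_t$. If $X_e\in I_\zeta$, then $\phi\in\CC_*$ and $t$ attains the maximum defining $f_*(\phi)$. Almost surely only one $t$ does so. Summing over $\zeta$ and averaging,
\[
 \EE|\CC|\le\EE|\CC_*|+r\EE|\CC_+|+r\EE|\CC_-|\le(1+2r)^{|A|}.
\]

\section{Separating walls on the torus}\label{app:geom}

We prove Lemma~\ref{le:geom}. If $L<20n_0$, every bond is within the stated distance and (a) holds. Otherwise put $d=|x-y|$, and let $n_1$ be the largest power of two not exceeding $\max(n_0,d/20)$. Then $n_0\le n_1\le L/20$ and $d<40n_1$.

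Every dual site has even degree in $\partial U$, so $\partial U$ splits into bond-disjoint simple dual cycles. A shortest path from $x$ to $y$ crosses $\partial U$ an odd number of times. It therefore crosses one of these cycles an odd number of times. Let $\ell$ be the length of that cycle.

If $\ell>n_1$, follow the cycle for $n_1$ steps from an end of a crossed dual bond. The starting point is within distance $d+1\le41n_1$ of $x$, so (b) holds.

If $\ell\le n_1$, the cycle lies in a planar part of the torus and encloses exactly one of $x,y$. It stays within distance $\ell$ of that site, and every path from $x$ to $y$ crosses it. For $\ell\le n_0$ this gives (a). For $\ell>n_0$, take the power of two $n$ with $n<\ell\le2n$, and (b) holds. This proves the lemma.

The lemma also shows that $\tau_*(p)>0$ for $p>1/2$. By Eq.~(\ref{eq:kesten}) we can fix $n_0$ so that, with probability at least $1/2$, there is no closed dual path of the kind described in (b). This event is increasing. So is the event that all bonds within distance $20n_0$ of $x$ or $y$ are open. If both occur, the lemma applied to the open cluster of $x$ shows that this cluster contains $y$. By positive correlation,
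\[
 \tau_*(p)\ge\tfrac12\,p^{4(41n_0)^2}>0.
\]

\end{document}
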